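\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{Example}{Example}

\def\OO{{\mathcal O}}
\def\NN{{\mathcal N}}
\def\II{{\mathcal I}}
\def\DD{{\mathcal D}}
\def\cA{{\mathcal A}}
\def\LL{{\mathcal L}}
\def\SO{\mathrm{SO}}
\def\Or{\mathrm{O}}
\def\Un{\mathrm{U}}
\def\SF{\mathrm{SF}}
\def\LF{\mathrm{LF}}
\def\Diff{\mathrm{Diff}}
\def\Isom{\mathrm{Isom}}
\def\lk{\mathrm{lk}}
\def\CC{{\mathbb C}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}

\begin{document}

\title{The space of Seifert fibrations of a spherical 3-orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mecchia and Seppi computed the invariants of the fibration that the Hopf fibration induces on a spherical 3-orbifold, and later classified the Seifert fibrations of these orbifolds up to diffeomorphism. We determine, for every finite subgroup $G$ of $\SO(4)$, the homotopy type of the space of all Seifert fibrations of $S^3/G$: it is that of the finite-dimensional space of linear fibrations. In particular we classify the fibrations up to isotopy. Exactly six homotopy types of components occur, and the number of components is either infinite or at most six. We also give closed formulae for the invariants of every component.
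\end{abstract}

\maketitle

\section{Introduction}

A closed orientable spherical 3-orbifold has the form $\OO=S^3/G$, with $G$ a finite subgroup of $\SO(4)$. All but finitely many of these orbifolds are Seifert fibered, and many of them are fibered in more than one way.

In \cite{MS1} Mecchia and Seppi considered the groups $G$ preserving the Hopf fibration and computed, family by family, the invariants of the fibration induced on $\OO$. Fibrations over bad 2-orbifolds were left aside. In \cite{MS3} they classified all Seifert fibrations of $\OO$ up to orientation-preserving diffeomorphism. There are either at most three, which they list, or infinitely many, which they handle by an algorithm. Lens spaces had been treated by Geiges and Lange \cite{GL}.

These results describe the orbits of $\Diff(\OO)$ on the set of fibrations. That set is in fact an infinite-dimensional space $\SF(\OO)$, whose components are the isotopy classes of fibrations. For manifolds this space was introduced by Hong, Kalliongis, McCullough and Rubinstein \cite{HKMR}. Its components are contractible for Haken manifolds \cite{HKMR} and for manifolds with hyperbolic base \cite{McS}. In the spherical case its homotopy type is known for circle bundles. DeTurck, Fang, Gluck, Lichtenfelz, Merling, Wang and Yang \cite{De} proved that the fibrations of $S^3$ without exceptional fibers form a space homotopy equivalent to $\R P^2\sqcup\R P^2$. Fang \cite{F} treated the oriented circle bundles on the lens spaces $L(p,1)$, and proposed to determine the remaining spaces of Seifert fibrations.

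In this paper we solve this problem for all orientable spherical 3-manifolds and 3-orbifolds, with no restriction on the fibers or on the base. Call a fibration of $\OO$ \emph{linear} if it lifts to the fibration of $S^3$ by the orbits of a circle subgroup of $\SO(4)$. Let $\LF(\OO)$ be the space of linear fibrations. We write $\Diff(\OO,F)$ and $\Isom(\OO,F)$ for the groups of diffeomorphisms and isometries permuting the fibers of $F$.

\begin{Theorem}\label{main}
Let $G$ be a finite subgroup of $\SO(4)$ and let $\OO=S^3/G$.
\begin{enumerate}
\item[(a)] The inclusion $\LF(\OO)\to\SF(\OO)$ is a homotopy equivalence. In particular every Seifert fibration of $\OO$ is isotopic to a linear one, which is unique up to the identity component of $\Isom(\OO)$.
\item[(b)] The components of $\SF(\OO)$ are enumerated by Table~\ref{components}. Each has the homotopy type of one of
$$\text{a point},\quad S^1,\quad S^2,\quad \R P^2,\quad S^1\times S^1,\quad (S^2\times S^2)/\{\pm1\}.$$
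\item[(c)] For every linear fibration $F$, the inclusion $\Isom(\OO,F)\to\Diff(\OO,F)$ is a homotopy equivalence.
\end{enumerate}
\end{Theorem}

Let $L$ and $R$ be the projections to the two factors of the preimage of $G$ in $S^3\times S^3$. Put $\nu(L)=0$ if $L$ is binary tetrahedral, octahedral or icosahedral, $\nu(L)=2$ if $L$ is cyclic of order $4$, $\nu(L)=3$ if $L$ is the quaternion group of order $8$, and $\nu(L)=1$ otherwise.

\begin{Corollary}\label{count}
The orbifold $S^3/G$ has infinitely many isotopy classes of Seifert fibrations if $G$ is conjugate into the group generated by the diagonal matrices of $\Un(2)$ and by complex conjugation. Otherwise it has exactly $\nu(L)+\nu(R)\leq 6$ of them. All components of $\SF(S^3/G)$ are contractible if and only if $|L|>4$ and $|R|>4$.
\end{Corollary}

In Section~\ref{linear} we fix the notation and describe $\LF(\OO)$.

In Section~\ref{invariants} we compute the invariants of every linear fibration (Theorem~\ref{formulae}), and hence of every component of $\SF(\OO)$. This extends the formulae of \cite{MS1} to all fibrations. For the abelian and generalized dihedral groups it also shortens them considerably (Remark~\ref{short}).

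Section~\ref{linearization} contains the main new construction. A single finite group preserving a Seifert fibration of $S^3$ can be made linear by a theorem of Davis and Morgan \cite[Theorem 5.1]{DM}. We attach linearizing coordinates to every Riemannian metric, naturally and continuously. The convexity of the space of metrics then allows us to linearize whole families, for all groups at once.

Section~\ref{smale} concerns the other ingredient, the generalized Smale conjecture for spherical 3-orbifolds. This statement is not new: it appears in the preprint of Chow and Li \cite{CL}. We include a short topological derivation from published results.

In Section~\ref{space} we prove Theorem~\ref{main} and Corollary~\ref{count}. We end with examples showing that all six homotopy types occur and that the bound in Corollary~\ref{count} is attained.

\section{Seifert orbifolds and linear fibrations}\label{linear}

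We identify $\CC^2$ with $\HH$ by $(z_1,z_2)\mapsto z_1+z_2j$, and we give $S^3$ the boundary orientation and the round metric $g_0$. The double covering $\Phi:S^3\times S^3\to\SO(4)$ is defined by $\Phi(p,q)(h)=phq^{-1}$. We denote by $T$ the group of diagonal matrices in $\Un(2)$, and by $\kappa=\Phi(j,j)$ the map $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$.

Spaces of smooth objects carry the $C^\infty$ topology. Let $\NN$ be the normalizer of $G$ in $\Diff(S^3)$ and let $\II=\NN\cap\Or(4)$, so that
$$\Diff(\OO)=\NN/G,\qquad \Isom(\OO)=\II/G.$$
Since $G$ is finite, the identity components $\NN_0$ and $\II_0$ centralize $G$.

Seifert fibrations of orbifolds are meant in the sense of \cite{BS}. They are smooth, and locally modelled on $(D^2\times S^1)/\Gamma\to D^2/\Gamma$, where the finite group $\Gamma$ acts diagonally. Two fibrations with the same fibers are regarded as equal. By lifting, we identify the Seifert fibrations of $\OO$ with the $G$-invariant Seifert fibrations of $S^3$ (see \cite[Lemma 2]{MS1}).

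Let $\NN_F$ and $\II_F$ be the stabilizers of a fibration $F$. Following \cite{HKMR}, we topologize $\SF(\OO)$ as the disjoint union of the orbits $\NN/\NN_F=\Diff(\OO)/\Diff(\OO,F)$. Likewise $\LF(\OO)$ is the disjoint union of the orbits $\II/\II_F$ of the linear fibrations.

For coprime non-zero integers $u,v$, let $F_{u,v}$ be the fibration by the orbits of
$$(z_1,z_2)\mapsto(e^{iu\theta}z_1,e^{iv\theta}z_2).$$
Its base is $S^2(|u|,|v|)$, its Euler number is $-1/(uv)$, and two generic orbits have linking number $uv$. We shall use two classical results.

\begin{itemize}
\item (Seifert \cite{S}) Every Seifert fibration of $S^3$ is mapped by a diffeomorphism to a unique $F_{u,v}$ with $0<u\leq v$.
\item (de Rham \cite{dR}; see also \cite[Section 2]{MS3}) Two finite subgroups of $\Or(4)$ which are conjugate in $\Diff(S^3)$ are conjugate in $\Or(4)$.
\end{itemize}

A linear fibration is generated by an invertible skew-symmetric matrix $\xi$, and it determines the line $\R\xi$. Indeed, if $\xi'$ is another generator, then every non-zero vector is an eigenvector of $\xi^{-1}\xi'$. So an isometry preserves the fibration exactly when it conjugates $\xi$ to $\pm\xi$. For $0<u\leq v$, the stabilizer of $F_{u,v}$ in $\Or(4)$ is therefore
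\begin{equation}\label{H}
H=H_0\cup H_0\kappa,\qquad H_0=\begin{cases}\Un(2)&\text{if }u=v=1,\\ T&\text{if }u<v.\end{cases}
\end{equation}

Write $\xi(h)=Xh-hY$ with $X,Y\in\operatorname{Im}\HH$. Conjugation by $\Phi(p,q)$ sends $(X,Y)$ to $(pXp^{-1},qYq^{-1})$. Thus $\xi$ is conjugate to the diagonal matrix with entries $i(|X|-|Y|)$ and $i(|X|+|Y|)$. It generates a fibration if and only if the ratio $t=|Y|/|X|$ belongs to $\Q\cup\{\infty\}$ and is different from $1$. For each homomorphism $\chi:G\to\{\pm1\}$ we set
\begin{align*}
E_\chi^+&=\{X\in\operatorname{Im}\HH\mid pXp^{-1}=\chi(\gamma)X\text{ for all }\gamma=\Phi(p,q)\in G\},\\
E_\chi^-&=\{Y\in\operatorname{Im}\HH\mid qYq^{-1}=\chi(\gamma)Y\text{ for all }\gamma=\Phi(p,q)\in G\},
\end{align*}
and $d_\chi^\pm=\dim E_\chi^\pm$.

\begin{table}[htb]
\begin{tabular}{|c|c|c|}
\hline
ratio $t$ & dimensions & contribution\\
\hline
$0$ & $d_\chi^+=1,\ 2,\ 3$ & a point, $S^1$, $\R P^2$ respectively\\
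$\infty$ & $d_\chi^-=1,\ 2,\ 3$ & a point, $S^1$, $\R P^2$ respectively\\
\hline
 & $(d_\chi^+,d_\chi^-)=(1,1)$ & two points\\
each positive & $(1,2)$ or $(2,1)$ & $S^1$\\
rational & $(2,2)$ & $S^1\times S^1$\\
$t\neq1$ & $(1,3)$ or $(3,1)$ & $S^2$\\
 & $(3,3)$ & $(S^2\times S^2)/\{\pm1\}$\\
\hline
\end{tabular}
\bigskip
\caption{The components given by a pair $(\chi,t)$}
\label{components}
\end{table}

\begin{Proposition}\label{LF}
The space $\LF(\OO)$ is the disjoint union, over all pairs $(\chi,t)$, of the manifolds in Table~\ref{components}. A pair not covered by the table contributes nothing.
\end{Proposition}

\begin{proof}
The line $\R(X,Y)$ is $G$-invariant if and only if $(X,Y)\in E_\chi^+\oplus E_\chi^-$ for some $\chi$, which is then unique. For fixed $\chi$ and $t$ these lines form the projective space of $E_\chi^+$ if $t=0$, that of $E_\chi^-$ if $t=\infty$, and a copy of $(S^{d_\chi^+-1}\times S^{d_\chi^--1})/\{\pm1\}$ otherwise. Since $G$ acts on each copy of $\operatorname{Im}\HH$ by rotations, $d_\chi^\pm\neq2$ when $\chi$ is trivial, and $d_\chi^\pm\neq3$ when it is not. This gives the entries of the table.

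It remains to see that the components of these manifolds are the orbits of $\II_0$. This group preserves $\chi$ and $t$. If $d_\chi^+=3$, then $L=\{\pm1\}$ and $\II_0$ contains $\Phi(S^3\times\{1\})$. If $d_\chi^+=2$, then $L$ acts through the half-turn about the axis orthogonal to $E_\chi^+$. In this case $L$ is cyclic of order $4$, and the circle of $S^3\times\{1\}$ containing it centralizes $G$ and rotates $E_\chi^+$. In both cases $\II_0$ moves $X$ transitively on its sphere while fixing $Y$. The same holds for the second factor.
\end{proof}

\section{The invariants of the quotient}\label{invariants}

We use the conventions of \cite{BS,MS1}. A cone point has local invariant $\alpha/\beta$ if, in the local model, a generator of $\Gamma=\Z_\beta$ rotates $D^2$ by $2\pi/\beta$ and $S^1$ by $-2\pi\alpha/\beta$. The fraction is not to be reduced, $\alpha$ is defined modulo $\beta$, and we read $\alpha/(-\beta)$ as $(-\alpha)/\beta$. At a corner reflector one takes the invariant of the rotation subgroup. Our bases have at most one boundary component, so the base, the local invariants and the Euler number $e$ determine the oriented fibered orbifold \cite[Corollary 1]{MS1}. Reversing the orientation changes the sign of $e$ and of the local invariants.

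In Du Val's notation \cite{DV,MS1}, the finite subgroups of $T$ are the groups $\Phi((C_{mr}/C_m,C_{nr}/C_n)_s)$. Such a group has order $mnr/2$ and is generated by
$$\Phi(e^{2\pi i/mr},e^{2\pi is/nr})\quad\text{and}\quad\Phi(1,e^{2\pi i/n}).$$
Here $\gcd(r,s)=1$, and either $m$ and $n$ are even (Family 1), or $m$ and $n$ are odd and $r$ is even (Family $1'$). For Family 1, our $m$ and $n$ are twice those of \cite{MS1}. Adjoining $\kappa$ gives Families 11 and $11'$.

All elements of $T\kappa$ are conjugate under $T$. Hence by \eqref{H} every pair $(G,F)$, with $F$ linear and $G$-invariant, is conjugate in $\Or(4)$ to one of those in the next statement.

\begin{Theorem}\label{formulae}
\begin{enumerate}
\item[(i)] Let $A=\Phi((C_{mr}/C_m,C_{nr}/C_n)_s)$ and let $u,v$ be coprime non-zero integers. Set
$$P=\frac{mr(u+v)}2,\qquad Q=\frac{n(v-u)-sm(u+v)}2,$$
$k=\gcd(P,Q)$ and $b=mnr/(2k)$, and choose integers $c,d$ with $Pd-Qc=k$. The fibration of $S^3/A$ induced by $F_{u,v}$ has base $S^2(|u|b,|v|b)$, Euler number $-k/(uvb)$ and local invariants
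$$\frac{(dmr-c(n-sm))/2}{ub}\qquad\text{and}\qquad\frac{(dmr+c(n+sm))/2}{vb}.$$
The fibration of $S^3/\langle A,\kappa\rangle$ has base $D^2(;|u|b,|v|b)$, the same local invariants, and Euler number $-k/(2uvb)$.
\item[(ii)] Let $G$ preserve the Hopf fibration $F_{1,1}$, and let $k$ be the number of complex scalar matrices in $G$. The base of the induced fibration is the quotient of $S^2\subset\operatorname{Im}\HH$ by the maps $Y\mapsto\pm qYq^{-1}$, where $\Phi(p,q)\in G$ and $pip^{-1}=\pm i$. The Euler number is $-k^2/|G|$.

Given a Hopf fiber over a cone point or corner reflector of index $b$, some element of $G\cap\Un(2)$ acts on it by $e^{2\pi ix}$ and on the orthogonal fiber by $e^{2\pi i(x+1/b)}$, for some $x\in\R$. The local invariant is then $(-kbx)/b$.
\end{enumerate}
\end{Theorem}

Both parts come from one computation. For a finite subgroup $A$ of $T$, let $\Lambda\subset\R^2$ be the lattice of the pairs $(x,y)$ such that $\operatorname{diag}(e^{2\pi ix},e^{2\pi iy})\in A$. Its covolume is $1/|A|$.

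\begin{Lemma}\label{lattice}
Let $k$ be the largest integer such that $(u,v)/k\in\Lambda$, and let $b=|A|/k$. There exists $(x,y)\in\Lambda$ with $uy-vx=1/b$. For any such pair, the fibers $z_2=0$ and $z_1=0$ of $F_{u,v}$ have local invariants
$$\frac{-|A|x}{ub}\qquad\text{and}\qquad\frac{|A|y}{vb}$$
in $S^3/A$.
\end{Lemma}

\begin{proof}
The vector $h=(u,v)/k$ is primitive in $\Lambda$. The condition on $\lambda=(x,y)$ says that $\det(h,\lambda)=1/|A|$, that is, $(h,\lambda)$ is a positive basis of $\Lambda$. So $\lambda$ exists.

Changing the signs of $u,v,x,y$ together does not affect the statement, so for the first fiber we may assume $u>0$. The boundary of a fibered neighborhood of its image is $T/A=\R^2/\Lambda$. On this torus $h$ is the class of a generic fiber, and $\mu=(0,1)$ is the image of a meridian from $S^3$. They are oriented as the fiber and the meridian of $D^2\times S^1$.

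In the local model with invariant $\alpha/\beta$, the generator of $\Gamma$ gives a class $\lambda'$ which forms a basis with $h$ and satisfies $\mu=\alpha h+\beta\lambda'$. A relation of this form with $\beta>0$ determines $\beta$, and $\alpha$ modulo $\beta$. In our case
$$-|A|x\,h+ub\,\lambda=(0,\,b(uy-vx))=\mu,$$
which proves the first formula. The second follows by exchanging $z_1$ and $z_2$. This preserves the orientation, and replaces $(u,v)$ by $(v,u)$ and $\lambda$ by $(-y,-x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formulae}]
The elements of $G$ acting trivially on the base of $F_{u,v}$ are those of the circle which generates it. If there are $k$ of them, the covering $S^3\to S^3/G$ has degree $k$ on a generic fiber and degree $|G|/k$ on the base. The Euler number is multiplied by the ratio of these degrees \cite{BS}, so $e=-k^2/(uv|G|)$.

(i) The lattice $\Lambda$ has the positive basis
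$$e_1=\Big(\frac{n-sm}{mnr},\frac{n+sm}{mnr}\Big),\qquad e_2=\Big(-\frac1n,\frac1n\Big),$$
and $(u,v)=Pe_1+Qe_2$. Hence $k$ and $b$ are those of Lemma~\ref{lattice}, and we can take $(x,y)=ce_1+de_2$. This gives the local invariants. On $S^2(|u|,|v|)$ the group $A$ acts as a group of rotations of order $b$ about the two poles, and $\kappa$ acts as a reflection fixing both poles.

(ii) The Hopf map is $h\mapsto h^{-1}ih$, from which one reads the action on the base. The elements preserving the orientation of the base are those of $G\cap\Un(2)$. After a unitary change of coordinates the given fiber is $z_2=0$. Its stabilizer in $G\cap\Un(2)$ is then a subgroup of $T$ of order $kb$, and Lemma~\ref{lattice} applies with $u=v=1$.
\end{proof}

\begin{remark}\label{short}
For $u=v=1$ in (i) we get $k=m$, $b=nr/2$ and $rd+sc=1$. So the local invariants in Tables 2 and 3 of \cite{MS1} are simply
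$$\frac{(m\pm\bar sn)/2}{nr/2},\qquad\text{where } s\bar s\equiv1\pmod r.$$
\end{remark}

\section{Linearization of fibration-preserving diffeomorphisms}\label{linearization}

In this section $F=F_{u,v}$ with $0<u\leq v$, and $\xi$ is the generator of the corresponding circle action. We denote by $\DD$ the group of diffeomorphisms of $S^3$ preserving $F$, so that $H=\DD\cap\Or(4)$. An element of $\DD$ preserves the orientations of all the fibers or reverses all of them. As generic fibers have linking number $uv\neq0$, it preserves the orientation of $S^3$.

Given a Riemannian metric $g$ on $S^3$, let $\ell_g$ be the average of the function $|\xi|_g$ under the circle action, and put
\begin{equation}\label{xig}
\xi_g=\frac{\ell_g}{|\xi|_g}\,\xi.
\end{equation}
Each fiber has the same period for $\xi_g$ as for $\xi$, so $\xi_g$ generates an effective circle action. Up to sign, $\xi_g$ is the only vector field tangent to $F$ which has constant $g$-length along each fiber and least period $2\pi$ on the generic fibers. It depends continuously on $g$, and $\xi_{g_0}=\xi$.

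\begin{Proposition}\label{canonical}
One can assign to every Riemannian metric $g$ on $S^3$ a coset $\cA(g)=H\varphi\subset\DD$ in such a way that:
\begin{enumerate}
\item $\cA(f^*g)=\cA(g)f$ for every $f\in\DD$;
\item near any metric, $\varphi\in\cA(g)$ can be chosen to depend continuously on $g$;
\item $\cA(g_0)=H$.
\end{enumerate}
\end{Proposition}

We obtain $\varphi$ from holomorphic coordinates on the cone over $S^3$. The identification of this cone with $\CC^2\setminus\{0\}$ in Claim~\ref{cone} is familiar from Sasakian geometry; compare \cite{Be}. For line bundles on orbifold Riemann surfaces we refer to \cite{FS}.

Let $\bar g$ be the average of $g$ under the flow of $\xi_g$. Call \emph{horizontal} the vectors which are $\bar g$-orthogonal to $\xi_g$. Let $J$ be the rotation by $\pi/2$ of the horizontal planes for which the frames $(\xi_g,\zeta,J\zeta)$ are positive. For $k\geq1$ define
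$$W_k(g)=\{w:S^3\to\CC\mid \xi_gw=ikw,\ \ dw(J\zeta)=i\,dw(\zeta)\text{ for horizontal }\zeta\}.$$
Let $\CC^*$ act on $\CC^2\setminus\{0\}$ by $\lambda(z_1,z_2)=(\lambda^uz_1,\lambda^vz_2)$, and let $\varrho:\CC^2\setminus\{0\}\to S^3$ be the projection along the orbits of the positive reals. The map $\varrho$ commutes with $H$.

\begin{Claim}\label{cone}
There are $Z_1\in W_u(g)$ and $Z_2\in W_v(g)$, without common zeros, such that $\varrho\circ(Z_1,Z_2)\in\DD$ and such that the monomials $Z_1^aZ_2^b$ with $a,b\geq0$ and $au+bv=k$ form a basis of $W_k(g)$.
\end{Claim}

\begin{proof}
The structure $J$ is invariant under the flow of $\xi_g$, so it makes the base of $F$ an orbifold Riemann surface. This surface has genus zero, with two marked points of orders $u$ and $v$. By uniformization it is isomorphic to the weighted projective line $\PP(u,v)=(\CC^2\setminus\{0\})/\CC^*$.

Consider the orbifold line bundle $\LL_g=(S^3\times\CC)/S^1$, where $e^{i\theta}$ acts by the flow of $\xi_g$ on $S^3$ and by $e^{-i\theta}$ on $\CC$. The horizontal planes define a connection on $\LL_g$, and hence a holomorphic structure, since the base has complex dimension one. A function $w$ with $\xi_gw=ikw$ extends to the complement $\LL_g^\times$ of the zero section by $[z,\lambda]\mapsto\lambda^kw(z)$. The extension is holomorphic exactly when $w\in W_k(g)$.

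Let $\LL$ be the tautological bundle of $\PP(u,v)$. It has degree $-1/(uv)$, and $\LL^\times=\CC^2\setminus\{0\}$. Every holomorphic orbifold line bundle on $\PP(u,v)$ is a power of $\LL$. Indeed, since $u$ and $v$ are coprime, tensoring with a power of $\LL$ makes both isotropy representations trivial. The resulting bundle comes from the underlying Riemann sphere, so it is a power of $\LL^{uv}$.

By the Chern--Weil formula the degree of $\LL_g$ is continuous in $g$. It lies in $\frac1{uv}\Z$, so it is constant. For $g=g_0$ the circle action and the orientation of the base are the standard ones, and the degree is $-1/(uv)$. Hence $\LL_g\cong\LL$ for every $g$.

We obtain a $\CC^*$-equivariant biholomorphism $(Z_1,Z_2):\LL_g^\times\to\CC^2\setminus\{0\}$. Dividing by the positive reals shows that $\varrho\circ(Z_1,Z_2)$, restricted to $S^3=S^3\times\{1\}$, is a diffeomorphism carrying $\xi_g$ to $\xi$. It therefore belongs to $\DD$. Finally, by Hartogs' theorem a holomorphic function of weight $k$ on $\CC^2\setminus\{0\}$ is a weighted homogeneous polynomial.
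\end{proof}

\begin{Claim}\label{continuity}
Near any metric, $W_k(g)$ has a basis depending continuously on $g$.
\end{Claim}

\begin{proof}
Let $\eta$ be the connection form and $\pi$ the projection onto the horizontal planes. Then $W_k(g)$ is the kernel of the first order operator
$$D_gw=(\xi_gw-ikw)\,\eta+dw\circ\pi+i\,dw\circ J\circ\pi$$
from functions to complex 1-forms. Its symbol is injective and its coefficients depend continuously on $g$. Taking adjoints with respect to $g_0$, we get a continuous family of self-adjoint elliptic operators $D_g^*D_g$, whose kernels have constant dimension by Claim~\ref{cone}.

We conclude as in \cite{KS}. Fix a metric, and a small circle in $\CC$ enclosing only the eigenvalue $0$ of its operator. For nearby $g$, the spectral projection defined by this circle is continuous in $g$ on every Sobolev space. Its rank is thus constant and equal to $\dim W_k(g)$, so its image is $W_k(g)$. It suffices to apply this projection to a basis of the initial kernel.
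\end{proof}

\begin{proof}[Proof of Proposition~\ref{canonical}]
Give $W_k(g)$ the $L^2$ product of the metric $\bar g$. Call a pair of unit vectors $w=(w_1,w_2)\in W_u(g)\times W_v(g)$ \emph{admissible} if either $u>1$, or $u=1$ and $w_2$ is orthogonal to $w_1^v$.

By Claim~\ref{cone} there are three possibilities. If $u=v=1$, the admissible pairs are the orthonormal bases of the plane $W_1(g)$. If $1=u<v$, then $W_u(g)$ has basis $Z_1$ and $W_v(g)$ has basis $Z_1^v,Z_2$. If $1<u<v$, these spaces have bases $Z_1$ and $Z_2$ respectively. In each case the admissible pairs form one orbit of $H_0$. Moreover each of them is obtained from $(Z_1,Z_2)$ by a linear or triangular $\CC^*$-equivariant automorphism of $\CC^2$. Hence $\varrho\circ w\in\DD$, and the coset
$$\cA'(g)=H(\varrho\circ w)$$
does not depend on $w$. It satisfies (2), by Claim~\ref{continuity} and the Gram--Schmidt process.

Let $f\in\DD$. By the characterization following \eqref{xig}, $f$ carries $\xi_{f^*g}$ to $\pm\xi_g$, and so the average of $f^*g$ is $f^*\bar g$. Recall that $f$ preserves the orientation of $S^3$. If the sign is positive, $f$ respects $J$, and $w\circ f$ is admissible for $f^*g$. If it is negative, $f$ reverses $J$, and the complex conjugate $\kappa\circ w\circ f$ is admissible for $f^*g$. Since $\kappa\in H$, this proves (1) for $\cA'$.

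Write $\cA'(g_0)=H\varphi_0$. By (1) we have $H\varphi_0h=H\varphi_0$ for all $h\in H$, that is, $\varphi_0H\varphi_0^{-1}\subset H$. These two compact Lie groups have the same dimension and the same number of components, so they are equal. Therefore $\cA(g)=\varphi_0^{-1}\cA'(g)$ is again a coset of the form $H\varphi$, and it satisfies (1), (2) and (3).
\end{proof}

Property (1) has the following consequence:
\begin{equation}\label{conj}
\text{if }\gamma\in\DD,\ \gamma^*g=g\text{ and }\varphi\in\cA(g),\text{ then }\varphi\gamma\varphi^{-1}\in H.
\end{equation}

\begin{Lemma}\label{deform}
Let $G$ be a finite subgroup of $H$. Let $f_s$, with $s$ in a closed disc $D^k$ and $k\geq0$, be a continuous family in $\DD$ such that $f_sGf_s^{-1}\subset H$. Then there is a homotopy $f_{s,t}$ in $\DD$, with $f_{s,0}=f_s$, such that:
\begin{itemize}
\item $f_{s,t}\gamma f_{s,t}^{-1}$ is independent of $t$, for every $\gamma\in G$;
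\item $f_{s,t}\in H$ whenever $t=1$ or $f_s\in H$.
\end{itemize}
In particular, $\II_F\to\NN_F$ is a weak homotopy equivalence.
\end{Lemma}

\begin{proof}
The metrics $g_{s,t}=(1-t)f_s^*g_0+tg_0$ are $G$-invariant. By property (2), the cosets $\cA(g_{s,t})$ form a principal $H$-bundle over $D^k\times[0,1]$. By (1) and (3), $f_s$ is a section over $t=0$. Extend it to a global section $\varphi_{s,t}$.

By \eqref{conj}, conjugation by $\varphi_{s,t}$ defines a continuous family of homomorphisms $\iota_{s,t}:G\to H$. Sufficiently close homomorphisms from a finite group to a compact Lie group are conjugate \cite[\S38]{CF}. So all the $\iota_{s,t}$ lie in the conjugacy class of one homomorphism $\iota$. This class is a homogeneous space of $H$, and $D^k\times[0,1]$ is contractible. Hence $\iota_{s,t}=c_{s,t}\,\iota\,c_{s,t}^{-1}$ for a continuous family $c_{s,t}\in H$.

The homotopy $f_{s,t}=c_{s,0}c_{s,t}^{-1}\varphi_{s,t}$ has the first property. If $t=1$ or $f_s\in H$, then $g_{s,t}=g_0$, and the second property follows from (3).

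If the family lies in $\NN_F$, so does the homotopy. Thus every map $(D^k,\partial D^k)\to(\NN_F,\II_F)$ can be deformed into $\II_F$ through maps of pairs, which gives the last assertion.
\end{proof}

\section{Diffeomorphisms of the quotient}\label{smale}

As mentioned in the introduction, the next statement is contained in the work of Chow and Li \cite{CL}.

\begin{Theorem}\label{GSC}
For every finite subgroup $G$ of $\SO(4)$, the inclusion $\Isom(\OO)\to\Diff(\OO)$ is a weak homotopy equivalence. Equivalently, so is $\II\to\NN$.
\end{Theorem}

When $G$ acts freely this is the generalized Smale conjecture for manifolds. It is proved in \cite{H2} for $S^3$, in \cite{BK2,KL} for $\R P^3$, and in \cite{BK1} in the other cases, many of which were known before (see \cite{HKMR}). For the rest of the section we assume that $G$ does not act freely, and we deduce the theorem from the following two results.

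\begin{itemize}
\item (Mecchia--Seppi \cite{MS2}, Cuccagna--Zimmermann \cite{CZ}) Every diffeomorphism of $\OO$ is isotopic to an isometry. Thus $\pi_0\II\to\pi_0\NN$ is surjective.
\item (Hatcher \cite{H1,H2}, Ivanov \cite{I}; see \cite[Theorem 2]{H3}) If $X$ is a compact connected orientable irreducible 3-manifold with non-empty boundary, then $\pi_k\Diff(X\text{ rel }\partial X)=0$ for all $k\geq1$.
\end{itemize}

The fixed point set of a non-trivial element of $G$ is empty or a great circle. Let $\alpha_1,\dots,\alpha_l$ be the circles which occur, each with a chosen orientation, and let $P_1,\dots,P_l$ be the planes they span. Let $\Sigma$ be the union of the circles and $V$ the finite set of points lying on at least two of them. The group $\NN_0$ preserves each oriented circle and fixes $V$ pointwise.

Let $f_t$ be a loop of diffeomorphisms, based at the identity and preserving each $\alpha_i$. Denote by $a_i$ the linking number of $t\mapsto f_t(z)$ with $\alpha_i$, for $z\notin\alpha_i$. Denote by $b_i$ the degree of $t\mapsto f_t(z)$ in $\alpha_i$, for $z\in\alpha_i$. These integers do not depend on $z$, and they define homomorphisms on $\pi_1\NN_0$. Taking $z\in\alpha_i$ we get
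\begin{equation}\label{link}
a_j=b_i\,\lk(\alpha_i,\alpha_j)=\pm b_i\qquad\text{if }\alpha_i\cap\alpha_j=\emptyset.
\end{equation}

Families of diffeomorphisms will be taken smooth and based at the identity. We need the usual uniqueness of tubular neighborhoods in the following form.

\begin{Lemma}\label{tubular}
Let $M\subset S^3$ be an invariant open set, and let $Y$ be an invariant submanifold which is closed in $M$. Let $f_s$, $s\in S^k$, be a family in $\NN_0$ which preserves $Y$ and is supported in a compact subset of $M$. Suppose that the induced family of automorphisms of the normal bundle of $Y$ has a based null-homotopy through equivariant automorphisms, supported over a compact subset of $Y$. Then $f_s$ is homotopic in $\NN_0$ to a family supported in a compact subset of $M\setminus Y$.
\end{Lemma}

\begin{proof}
In an invariant tubular neighborhood, the maps $w\mapsto t^{-1}f_s(tw)$ join the germ of $f_s$ along $Y$ to its normal derivative. Follow this path by the given null-homotopy. By compactness we obtain equivariant embeddings $j_{s,t}$ of a fixed neighborhood of $Y$ in $M$, with $j_{s,0}=f_s$ and $j_{s,1}$ the inclusion. They preserve $Y$, and they equal the inclusion outside a compact subset of $M$ and at the base point of $S^k$.

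The vector fields $(\partial_tj_{s,t})\circ j_{s,t}^{-1}$ are all defined on a smaller neighborhood of $Y$. Multiply them by an invariant cut-off function equal to $1$ near $Y$, and integrate. The resulting isotopies $\psi_{s,t}$ are equivariant and compactly supported in $M$, and $\psi_{s,t}f_s=j_{s,t}$ near $Y$. So $\psi_{s,t}f_s$ is the required homotopy.
\end{proof}

\begin{Claim}\label{vanish}
We have $\pi_k\NN_0=0$ for $k\geq2$. A loop in $\NN_0$ for which all $a_i$ and $b_i$ vanish is null-homotopic.
\end{Claim}

\begin{proof}
Let $f_s$, $s\in S^k$, be a family of one of these two kinds. The stabilizer of a point of $V$ is a non-cyclic subgroup of $\SO(3)$. Its centralizer in $\mathrm{GL}(3,\R)$ is a product of copies of $\R^*$, and so has contractible components. By Lemma~\ref{tubular} we may assume that the family is the identity near $V$.

We now check the hypothesis of the lemma for $M=S^3\setminus V$ and $Y=\Sigma\setminus V$. It is enough to work on one component $K\subset\alpha_i$ of $Y$ in each $G$-orbit, equivariantly for its stabilizer $G_K$. An element reversing $K$ would have an isolated fixed point on $K$, which would belong to $V$. So $G_K$ acts by rotations on $P_i$ and on $P_i^\perp$.

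The normal bundle of $K$ is $K\times P_i^\perp\cong K\times\CC$. Using an angular coordinate on $K$ and the polar decomposition, we write the automorphism induced by $f_s$ as
$$(\theta,w)\mapsto\big(\theta+\delta_s(\theta),\ e^{i\tau_s(\theta)}\exp(B_s(\theta))\,w\big),$$
with $B_s(\theta)$ real symmetric. The functions $\delta$ and $\tau$ have real lifts on $S^k\times K$ which vanish over the base point. If $K$ is an arc, this is because the family is trivial near its ends, and the lifts vanish there too. If $K$ is a circle, it is because $k\geq2$ or $a_i=b_i=0$. By uniqueness the lifts are $G_K$-invariant. Multiplying $\delta$, $\tau$ and $B$ by $t\in[0,1]$ gives an equivariant null-homotopy.

So we may assume that the family is supported in the interior of the exterior $\tilde X$ of a small invariant regular neighborhood of $\Sigma$. Any two great circles meet or are linked. Hence a 2-sphere disjoint from $\Sigma$ has all of $\Sigma$ on one side, and bounds a ball on the other. Thus $\tilde X$ is irreducible, and so is the manifold $X=\tilde X/G$ which it covers. By the theorem of Hatcher and Ivanov, the family induced on $X$ is null-homotopic through diffeomorphisms equal to the identity near $\partial X$. We lift this homotopy to $\tilde X$ and extend it by the identity.
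\end{proof}

Choose coordinates so that $\alpha_1$ is the circle $z_2=0$ with its usual orientation. A subgroup of $\SO(4)$ preserving the oriented circle $\alpha_1$ lies in $T$. In particular $\II_0$ is a subtorus of $T$. A homomorphism $\rho:\R/\Z\to T$ is recovered from its invariants as
\begin{equation}\label{rho}
\rho(t)=\operatorname{diag}(e^{2\pi ib_1t},e^{2\pi ia_1t}).
\end{equation}

\begin{Claim}\label{realize}
For every loop $f_t$ in $\NN_0$ there is a homomorphism $\rho:\R/\Z\to\II_0$ with the same integers $a_i$ and $b_i$.
\end{Claim}

\begin{proof}
We distinguish three cases.

\medskip
\noindent\textbf{Case 1}. $V\neq\emptyset$.

If $\alpha_j$ meets another circle $\alpha_h$, then $b_j=0$, because $V$ is fixed. Also $a_j=0$, because a point of $\alpha_h\setminus\alpha_j$ moves inside an arc disjoint from $\alpha_j$. By \eqref{link}, the invariants of the circles disjoint from all the others vanish as well. We take $\rho$ trivial.

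\medskip
\noindent\textbf{Case 2}. $V=\emptyset$ and $l\leq2$.

If $l=2$, a non-trivial $\gamma\in G$ fixing $P_1$ pointwise preserves $P_2$, so $P_2=(\gamma-1)P_2=P_1^\perp$. Thus, for $l\leq2$, the torus $T$ preserves each $\alpha_i$ and is normalized by $G$. Define $\rho$ by \eqref{rho}. By \eqref{link}, all its invariants agree with those of $f_t$. For $\gamma\in G$, the loop $\gamma\rho\gamma^{-1}$ then has the invariants of $\gamma f_t\gamma^{-1}=f_t$, so it equals $\rho$. Hence $\rho$ takes values in $\II_0$.

\medskip
\noindent\textbf{Case 3}. $V=\emptyset$ and $l\geq3$.

The relations \eqref{link} express every $a_i$ and $b_i$ as $\pm b_1$, with signs independent of the loop. So it suffices to realize $b_1$, and we may assume $b_1\neq0$. Orient each plane $P_i$ in the direction in which $f_t$ turns $\alpha_i$, and let $\omega_i\in\bigwedge^2\R^4$ be its unit bivector. Since $G$ commutes with $f_t$, it permutes the $\omega_i$.

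With these orientations all the $b_i$ are equal, and \eqref{link} gives $\lk(\alpha_i,\alpha_j)=a_j/b_1$. By the symmetry of the linking number, all these numbers coincide. So the products $\omega_i\wedge\omega_j$, for $i\neq j$, are non-zero and have the same sign, and the $G$-invariant bivector $\omega=\sum\omega_i$ satisfies $\omega\wedge\omega\neq0$.

The self-dual or the anti-self-dual part of $\omega$ is therefore non-zero. Viewed as a skew-symmetric matrix, it is a multiple of an orthogonal complex structure $J_0$ commuting with $G$. The loop $\exp(2\pi tJ_0)$ lies in $\II_0$, so $\alpha_1$ is one of its orbits and it has $b_1=\pm1$. We take for $\rho$ a suitable power of this loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GSC}]
Since $\II_0$ is a subtorus of $T$, its higher homotopy groups vanish and $(a_1,b_1)$ is injective on $\pi_1\II_0$. By Claims~\ref{vanish} and~\ref{realize}, $\II_0\to\NN_0$ is a weak homotopy equivalence. It remains to prove that $\pi_0\II\to\pi_0\NN$ is injective.

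Consider a component of $\II$ contained in $\NN_0$. Like any component of a compact Lie group, it contains an element $h$ of some finite order $m$. Since $h$ preserves the oriented circle $\alpha_1$, we have $h=\operatorname{diag}(e^{2\pi ix},e^{2\pi iy})$. Choose a path $f_t$ in $\NN_0$ from the identity to $h$, and concatenate the paths $f_t,hf_t,\dots,h^{m-1}f_t$ to form a loop.

For a point outside $\alpha_1$, each of the $m$ pieces changes the argument of $z_2$ by the same amount, which is congruent to $2\pi y$. For a point of $\alpha_1$ the same holds with $z_1$ and $2\pi x$. Thus $a_1/m\equiv y$ and $b_1/m\equiv x$ modulo $1$. By \eqref{rho}, the homomorphism of Claim~\ref{realize} satisfies $\rho(1/m)=h$, and so $h\in\II_0$.
\end{proof}

\section{The space of Seifert fibrations}\label{space}

We first show that the orbits in $\SF(\OO)$ are bases of principal bundles. The proof is the classical averaging argument for nearby actions of a compact group; compare \cite{GK}.

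\begin{Lemma}\label{sections}
If $F$ is a $G$-invariant linear fibration, then $\NN\to\NN/\NN_F$ has continuous local sections.
\end{Lemma}

\begin{proof}
It suffices to work near $F$, and we may assume that $F=F_{u,v}$. For $f\in\NN$, the vector field $\xi^f=f_*\xi_{f^*g_0}$ depends continuously on $f$. By the characterization following \eqref{xig}, it is determined up to sign by the fibration $f(F)$, and $G$ preserves it up to sign. For $f$ near the identity, $\xi^f$ is close to $\xi$. It then depends only on $f(F)$, and each element of $G$ multiplies $\xi^f$ and $\xi$ by the same sign.

Let $\phi^f_\theta$ be the flow of $\xi^f$, and let $\sigma_f(z)$ be the unit vector in the direction of
$$\int_0^{2\pi}\exp(-\theta\xi)\,\phi_\theta^f(z)\,d\theta\in\R^4.$$
The map $\sigma_f$ is continuous in $f$ and is the identity when $f$ is. So it is a diffeomorphism for $f$ near the identity. Changes of variable in the integral show that it commutes with $G$ and that $\sigma_f\circ\phi^f_\theta=\exp(\theta\xi)\circ\sigma_f$. Hence $\sigma_f^{-1}$ lies in $\NN$ and maps $F$ to $f(F)$. Since the projection $\NN\to\NN/\NN_F$ is open, $f(F)\mapsto\sigma_f^{-1}$ is a continuous local section.
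\end{proof}

\begin{Lemma}\label{orbits}
Every orbit of $\NN$ in $\SF(\OO)$ contains exactly one orbit of $\II$ in $\LF(\OO)$.
\end{Lemma}

\begin{proof}
Let $F'$ be a $G$-invariant Seifert fibration. By Seifert's theorem there is a diffeomorphism $\psi$ with $\psi(F')=F_{u,v}$. The group $\psi G\psi^{-1}\subset\DD$ preserves the metric $g=(\psi^{-1})^*g_0$. If $\varphi\in\cA(g)$, then $G'=\varphi\psi G(\varphi\psi)^{-1}$ lies in $H$ by \eqref{conj}. By de Rham's theorem, $aG'a^{-1}=G$ for some $a\in\Or(4)$. Then $a\varphi\psi$ belongs to $\NN$ and maps $F'$ to the linear fibration $a(F_{u,v})$.

Now suppose that $f\in\NN$ maps $F$ to $F'$, where both are linear and $G$-invariant. Conjugating $G$, we may assume that $F=F_{u,v}$ with $0<u\leq v$. The two fibrations have the same base, so $a(F')=F$ for some $a\in\Or(4)$. The element $af\in\DD$ conjugates $G$ to $aGa^{-1}\subset H$. By Lemma~\ref{deform} with $k=0$, there is $h\in H$ such that $hGh^{-1}=aGa^{-1}$. Then $a^{-1}h$ belongs to $\II$ and maps $F$ to $F'$.
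\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be linear. By Lemma~\ref{sections}, the inclusions give a map of principal bundles
$$\begin{array}{ccccc}
\II_F&\longrightarrow&\II&\longrightarrow&\II/\II_F\\
\downarrow&&\downarrow&&\downarrow\\
\NN_F&\longrightarrow&\NN&\longrightarrow&\NN/\NN_F.
\end{array}$$
The first vertical arrow is a weak homotopy equivalence by Lemma~\ref{deform}, and the second by Theorem~\ref{GSC}. By the homotopy exact sequences, so is the third. Together with Lemma~\ref{orbits}, this shows that the map in (a) is a weak homotopy equivalence. Dividing the first arrow by $G$ gives the same for the map in (c).

By \cite{P}, a metrizable manifold modelled on a Fr\'echet space is an absolute neighborhood retract (ANR), being an ANR is a local property of metrizable spaces, and a weak homotopy equivalence between ANRs is a homotopy equivalence. The group $\NN$ is such a manifold, modelled on the $G$-invariant vector fields through the exponential map of $g_0$. The subgroup $\NN_F$ is closed, so $\NN/\NN_F$ is metrizable. By Lemma~\ref{sections}, the spaces $\NN/\NN_F$, $\NN_F$ and $\NN_F/G$ are locally homeomorphic to retracts of open subsets of $\NN$, and are therefore ANRs. This proves (a) and (c). Part (b) follows from (a) and Proposition~\ref{LF}.
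\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
By Table~\ref{components}, there are infinitely many components if and only if $G$ preserves a linear fibration with $t\neq0,\infty$. By \eqref{H}, this means that $G$ is conjugate into $T\cup T\kappa$.

Otherwise there is one component for each $\chi$ with $d_\chi^+>0$, and one for each $\chi$ with $d_\chi^->0$. The non-zero numbers $d_\chi^+$ depend only on the rotation group $L/\{\pm1\}$. They are $(3)$ for the trivial group, $(1,2)$ for the group of order two, $(1,1,1)$ for the Klein four-group, and $(1)$ for the other cyclic and dihedral groups. There are none for the polyhedral groups. The same holds for $R$, and this gives the count.

Finally, a non-contractible component occurs exactly when some $d_\chi^\pm$ is at least $2$, that is, when $|L|\leq4$ or $|R|\leq4$.
\end{proof}

\subsection{Some examples}

To describe all the fibrations of a given orbifold $S^3/G$, one computes the dimensions $d_\chi^\pm$, reads the components from Table~\ref{components}, and applies Theorem~\ref{formulae} to one fibration in each component.

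\begin{Example}
For $S^3$ and $\R P^3$ only the trivial character contributes, with dimensions $(3,3)$. There are two components of the homotopy type of $\R P^2$. They consist of the circle bundles studied in \cite{De,F}. All the other components, of which there are infinitely many, have the homotopy type of $(S^2\times S^2)/\{\pm1\}$, the Grassmannian of 2-planes in $\R^4$.
\end{Example}

\begin{Example}
Let $G$ be the group of scalar matrices of order $p\geq3$, so that $\OO=L(p,1)$. The trivial character has dimensions $(1,3)$. We find one contractible component, which consists of the circle bundles of \cite{F}, one component of type $\R P^2$, and infinitely many of type $S^2$. For $p=4$ only, there is one more component. It has the type of $S^1$ and consists of fibrations over the projective plane.
\end{Example}

\begin{Example}
Let $G=\langle\kappa\rangle$, so that $\OO$ is the 3-sphere with a trivial knot of singularity index $2$. The trivial character has dimensions $(1,1)$ and gives infinitely many contractible components, in which the knot is a fiber. The other character has dimensions $(2,2)$. It gives two components of type $S^1$ and infinitely many of type $S^1\times S^1$, in which the knot consists of endpoints of fibers.
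\end{Example}

\begin{Example}
Let $G=\Phi(D_8^*\times D_8^*)$, where $D_8^*$ is the quaternion group. Three characters have dimensions $(1,0)$ and three have dimensions $(0,1)$. So there are exactly six isotopy classes of fibrations, and each is contractible. By Theorem~\ref{formulae}, all six have base $D^2(;2,2,2)$ and local invariants $0/2$. The Euler number is $-1/2$ for three of them and $1/2$ for the others. Up to orientation-preserving diffeomorphism there are thus only two fibrations, and the classification up to isotopy is strictly finer.
\end{Example}

\begin{thebibliography}{HKMR}

\bibitem[BK1]{BK1} R. Bamler, B. Kleiner, \emph{Ricci flow and diffeomorphism groups of 3-manifolds}, J. Amer. Math. Soc. 36 (2023).

\bibitem[BK2]{BK2} R. Bamler, B. Kleiner, \emph{Ricci flow and contractibility of spaces of metrics}, arXiv:1909.08710.

\bibitem[Be]{Be} F. Belgun, \emph{Normal CR structures on $S^3$}, Math. Z. 244 (2003).

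\bibitem[BS]{BS} F. Bonahon, L. Siebenmann, \emph{The classification of Seifert fibred 3-orbifolds}, in: Low-dimensional topology, London Math. Soc. Lecture Note Ser. 95, 1985.

\bibitem[CL]{CL} T.-K. A. Chow, Y. Li, \emph{Equivariant 3-manifolds with positive scalar curvature}, arXiv:2109.12725.

\bibitem[CF]{CF} P. E. Conner, E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[CZ]{CZ} S. Cuccagna, B. Zimmermann, \emph{On the mapping class group of spherical 3-orbifolds}, Proc. Amer. Math. Soc. 116 (1992).

\bibitem[DM]{DM} M. W. Davis, J. W. Morgan, \emph{Finite group actions on homotopy 3-spheres}, in: The Smith conjecture, Academic Press, 1984.

\bibitem[dR]{dR} G. de Rham, \emph{Reidemeister's torsion invariant and rotations of $S^n$}, in: Differential Analysis (Bombay Colloq.), Oxford Univ. Press, 1964.

\bibitem[De]{De} D. DeTurck, Z. Fang, H. Gluck, L. Lichtenfelz, M. Merling, Y. Wang, J. Yang, \emph{Homotopy type of the space of fibrations of the three-sphere by simple closed curves}, arXiv:2508.01185.

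\bibitem[DV]{DV} P. Du Val, \emph{Homographies, quaternions and rotations}, Clarendon Press, 1964.

\bibitem[F]{F} Z. Fang, \emph{On topology of the infinite-dimensional space of fibrations}, arXiv:2508.14038.

\bibitem[FS]{FS} M. Furuta, B. Steer, \emph{Seifert fibred homology 3-spheres and the Yang--Mills equations on Riemann surfaces with marked points}, Adv. Math. 96 (1992).

\bibitem[GL]{GL} H. Geiges, C. Lange, \emph{Seifert fibrations of lens spaces}, Abh. Math. Semin. Univ. Hambg. 88 (2018).

\bibitem[GK]{GK} K. Grove, H. Karcher, \emph{How to conjugate $C^1$-close group actions}, Math. Z. 132 (1973).

\bibitem[H1]{H1} A. Hatcher, \emph{Homeomorphisms of sufficiently large $P^2$-irreducible 3-manifolds}, Topology 15 (1976).

\bibitem[H2]{H2} A. Hatcher, \emph{A proof of the Smale conjecture}, Ann. of Math. 117 (1983).

\bibitem[H3]{H3} A. Hatcher, \emph{Spaces of incompressible surfaces}, arXiv:math/9906074.

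\bibitem[HKMR]{HKMR} S. Hong, J. Kalliongis, D. McCullough, J. H. Rubinstein, \emph{Diffeomorphisms of elliptic 3-manifolds}, Lecture Notes in Math. 2055, Springer, 2012.

\bibitem[I]{I} N. V. Ivanov, \emph{Diffeomorphism groups of Waldhausen manifolds}, J. Soviet Math. 12 (1979).

\bibitem[KL]{KL} D. Ketover, Y. Liokumovich, \emph{The Smale conjecture and min-max theory}, Invent. Math. (2025).

\bibitem[KS]{KS} K. Kodaira, D. C. Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. 71 (1960).

\bibitem[McS]{McS} D. McCullough, T. Soma, \emph{The Smale conjecture for Seifert fibered spaces with hyperbolic base orbifold}, J. Differential Geom. 93 (2013).

\bibitem[MS1]{MS1} M. Mecchia, A. Seppi, \emph{Fibered spherical 3-orbifolds}, Rev. Mat. Iberoam. 31 (2015); arXiv:1307.0641.

\bibitem[MS2]{MS2} M. Mecchia, A. Seppi, \emph{Isometry groups and mapping class groups of spherical 3-orbifolds}, Math. Z. 292 (2019); arXiv:1607.06281.

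\bibitem[MS3]{MS3} M. Mecchia, A. Seppi, \emph{On the diffeomorphism type of Seifert fibered spherical 3-orbifolds}, Rend. Istit. Mat. Univ. Trieste 52 (2020); arXiv:2005.12023.

\bibitem[P]{P} R. S. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology 5 (1966).

\bibitem[S]{S} H. Seifert, \emph{Topologie dreidimensionaler gefaserter R\"aume}, Acta Math. 60 (1933).

\end{thebibliography}

\end{document}
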